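# The Heine–Borel theorem in affine logic: all dimensions, without impredicativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasaura stated a Heine–Borel theorem in affine logic for intervals of cuts with rational endpoints, and described its proof as essentially impredicative. We first show that the statement needs a correction: as printed, it collapses affine logic to classical logic. We then extend the corrected theorem, predicatively, to countable products of intervals with arbitrary cut endpoints. In Shulman's antithesis model it holds for arbitrary products, without choice. Kasaura's open question about products has a negative answer for these intervals: no topology on pairs of cuts with continuous projections makes all rectangles compact. For multiplicative points of locales this obstruction disappears. We prove compactness for all compact countably based locales and for closed bounded sets in ℝⁿ, and we show that pointwise covering is equivalent to finite formal covering.

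## 1. Introduction

### 1.1 Setting and previous results

We work in Shulman's affine logic [S], with Kasaura's definitions [K]. The connectives ⊗, ⅋ are multiplicative and &, ⊕ are additive. A subset of X is a predicate X → Ω, and connectives act on subsets pointwise. A *topology* is an operator int on subsets satisfying:

- (I1) int s ⊆ s;
- (I2) s ⊆ t ⊸ int s ⊆ int t;
- (I3) int s ⊆ int int s;
- (I4) X ⊆ int X;
- (I5) int s ⊗ int t ⊆ int(s & t).

A subset s is *open* if s ⊆ int s, and *closed* if sᶜ is open. Kasaura defines compactness for an arbitrary operator:

> Clst(F,x) := ∀t (t ∈ F ⊸ x ∉ int tᶜ),
>
> Cpt(s) := ∀F ( Fil(F) ⊸ sᶜ ∉ F ⊸ ∃x (x ∈ s ⊗ !Clst(F,x)) ).

Here Fil(F) asserts, under !, that F is upward closed, contains X, and is closed under ⊗. We call s *weakly compact* if the formula holds with Clst in place of !Clst.

Let 𝒞 be Shulman's type of cuts. Put

> [a,b] = {y | a ≤ y ⊗ y ≤ b},  (q,r) = {y | q < y ⊗ y < r},

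and similarly for [a,r). Both −∞ < y and y < ∞ mean ⊤. Kasaura's topology int₀ on 𝒞 has as basis all (q,r) with q ∈ ℚ∪{−∞} and r ∈ ℚ∪{∞}.

To my knowledge, the best results in this setting are the following, all from [K].

- **Heine–Borel for cuts** [K, §5]: Cpt([a,b]) for rational a, b, assuming propositional impredicativity.
- **Binary products** [K, §4]: a product theorem for an operator int^&, for which I3 is not established. It assumes I4 and I5 on the first factor. The corresponding statement for the product topology int^⊗ is left open [K, §3].
- **Heine–Borel for lowercuts** [K, §6]: an intuitionistic finite subcover theorem, verified in Rocq. Its proof is said to rely essentially on impredicativity and to give no way of finding the subcover.

The first result is stated for int₀, and in that form it is false in the antithesis model (Proposition 1). Kasaura's argument does prove it for the operator generated by the intervals (q,r) with r *finite*. We call these intervals *basic*, and we take this corrected statement as the result to be improved. The theorem verified in Rocq is unaffected.

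In point-free topology, constructive Heine–Borel and choice-free Tychonoff theorems are well known [CN, J, C, V]. They concern formal covers and do not produce cluster points.

### 1.2 New results

Let Λ be a type. For a finite list β = ((λₖ,Bₖ))ₖ of indices and open intervals, put

> N_β(x) := ⊗ₖ (x_{λₖ} ∈ Bₖ),  V_β := {y : 𝒞^Λ | &ₖ (y_{λₖ} ∈ Bₖ)}.

Define an operator on 𝒞^Λ by

> int s := {x | ∃β (N_β(x) ⊗ V_β ⊆ s)},

where β ranges over nonempty lists of basic intervals. Define int₀ by the same formula, using all lists, including the empty one, and all of Kasaura's intervals.

For one factor these are the two operators above. For two factors they contain Kasaura's operator

> int^& s = {(x,y) | ∃u,v (x ∈ int u ⊗ y ∈ int v ⊗ u ×^& v ⊆ s)}.

Here u ×^& v = {(x,y) | x ∈ u & y ∈ v}. Replacing & by ⊗ defines ×^⊗ and int^⊗. Compactness for a larger operator is a stronger assertion.

**Theorem A (products).** Let a_λ, b_λ be arbitrary cuts, and let K = {x | ∀λ x_λ ∈ [a_λ,b_λ]}.

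1. If Λ is ℕ or {0,…,n−1}, then K is compact for int. So is K ⊗ !C, for every closed C.
2. For the same Λ, suppose a_λ ≤ b_λ for all λ. Then, for the original operator int₀, every filter F satisfies Kᶜ ∉ F ⊸ ∃x (!(x ∈ K) ⊗ Clst(F,x)). In particular, K is weakly compact for int₀.
3. In the antithesis model, part 1 holds for every Λ. Neither choice nor decidable equality on Λ is needed.
4. If ZF is consistent, part 1 for arbitrary Λ is not provable in affine logic.

Thus the theorem extends to infinite dimension whether one corrects the basis (part 1) or moves the exponential (part 2).

**Theorem B (no topology on pairs works).** The following hold in the antithesis model over classical logic.

1. The square [0,1]×[0,1] is not weakly compact for int^⊗. This holds for both ×^⊗ and ×^&, and for both operators on the factors.
2. No operator on 𝒞² that satisfies I1, I3 and I5 and has continuous projections makes both [0,1]×[0,1] and [0,1]×[0,2] weakly compact.

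So I3 cannot be added to Theorem A. To recover it we change the notion of point. Section 6 attaches a type of *multiplicative points* to a presentation D of a locale. This type has basic opens û, for u ∈ D, and an operator satisfying I1, I2, I3 and I5. Each Ω-valued Scott-open filter G on D determines a subset K_G.

**Theorem C (general Heine–Borel theorem).** Suppose that D is countable, or work in the antithesis model with D arbitrary. For every Scott-open filter G:

1. K_G is compact.
2. K_G ⊆ û is equivalent to G(u).
3. For every family (u_α) in D, the inclusion K_G ⊆ ?⋃_α û_α is equivalent to ∃m ∃α₁,…,αₘ G(u_{α₁}∨…∨u_{αₘ}).

This applies to compact locales. It also applies to any box in ℝⁿ with cut endpoints from which an arbitrary open set has been removed.

Theorem D, in Section 7, upgrades Kasaura's covering theorems to equivalences with an explicit finite certificate.

**Predicativity.** In A(1–3), C and D, every cut or point is defined from the data by recursion on ℕ and by quantifying over ℕ, ℚ, D, the given index types, and finite lists of these. No such definition quantifies over propositions, subsets, cuts or points. So Ω may consist of the propositions of a predicative universe containing these types, with filters valued in Ω. Only assertions such as inclusions, membership in an interior, and Cpt lie one level up.

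## 2. Conventions and the correction

We write P₁,…,Pₘ ⊢ Q for P₁⊗…⊗Pₘ ⊸ Q, and ≡ for entailment in both directions. Premises may be discarded but not duplicated.

As in [K], the axioms of a structure are reusable. So are true order relations between rationals, and the hypotheses of our theorems. A statement derived from reusable assumptions alone holds *outright* and may be placed under !. All sequents asserted below hold outright.

We use two laws:

> (L1) W & (P ⅋ Q) ⊢ (W & P) ⅋ (W & Q),
>
> (L2) P ⊗ Q ⊢ (P ⊗ R) ⅋ (R^⊥ ⊗ Q).

The contrapositive of L1 follows by distributing ⊗ over ⊕ and weakening. L2 follows from ⊢ R ⅋ R^⊥.

**Cuts.** We recall [S, Theorem 9.4] and [K, §5]. A cut x is a predicate q < x on ℚ such that (q < x) ≡ ∃r>q (r < x). One puts

> (x ≤ q) := (q < x)^⊥,  (q ≤ x) := ∀p<q (p < x),  (x < q) := (q ≤ x)^⊥.

A cut can equally be specified by a predicate q ≤ x such that (q ≤ x) ≡ ∀p<q (p ≤ x). The order y ≤ z is inclusion of either predicate. By openness of cuts,

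> (1) (y ≤ z)^⊥ ≡ ∃q (q < y ⊗ z < q).

Set [a,−∞] = ∅. Taking R = (y ≤ q) or R = (y < r) in L2 gives

> (2) [a,r) ⊆ [a,q] ⅋ (q,r),
>
> (3) [p,b] ⊆ (q,r) ⅋ [r,b] for q < p,
>
> (4) [a,b] ⊆ [a,q] ⅋ (q,r) ⅋ [r,b].

Here q may be −∞, and in (2) r may be ∞.

**Ideals.** For a filter F put I(u) := (uᶜ ∈ F). The filter axioms say that I is an *ideal*:

> ⊢ I(∅);  I(u), v ⊆ u ⊢ I(v);  I(u), I(v) ⊢ I(u ⅋ v).

Moreover, Clst(F,x)^⊥ ≡ ∃u (x ∈ int u ⊗ I(u)). Call x a *witness for (I,s)* if

> (W1) x ∈ int u, I(u) ⊢ ⊥ for all u,
>
> (W2) x ∉ s ⊢ I(s).

If every ideal has a witness for s, then s is compact. For the operator int on 𝒞^Λ, W1 follows once N_β(x), I(V_β) ⊢ ⊥ holds for all nonempty basic lists β.

**The antithesis model** [S]. A proposition is a pair (P⁺,P⁻) of incompatible intuitionistic propositions. Negation swaps the two components, and

> !P = (P⁺, ¬P⁺),  ∃i Pᵢ = (∃i Pᵢ⁺, ∀i Pᵢ⁻).

The sequent P₁,…,Pₘ ⊢ Q holds exactly when:

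- all the Pₖ⁺ together imply Q⁺; and
- for each k, Q⁻ together with the Pₗ⁺ for l ≠ k implies Pₖ⁻.

If P⁺ holds, then P holds outright.

**Proposition 1.** Suppose that an operator satisfies I4, and that x₀ ∈ s and Cpt(s) hold outright. Then P ⊢ !P for every proposition P.

*Proof.* Put I(u) := P^⊥ ⊕ (x₀ ∉ u). This is an ideal, by case distinction and weakening. We have P ⊢ I(s)^⊥, so compactness gives P ⊢ ∃x !Clst(F,x) for the corresponding filter F. By I4, Clst(F,x) ⊢ I(X)^⊥ ⊢ P. Hence P ⊢ !P. ∎

The conclusion makes contraction valid, so the logic becomes classical. In the antithesis model it fails for P = (false, false). Therefore Cpt([0,1]) for int₀ is not a theorem of affine logic, and no operator in A(1) or C(1) could satisfy I4.

The gap in [K, §5] is the last step of the proof, "r ≤ x, which contradicts x < r". This step is not available for r = ∞, where x < ∞ was stipulated to be true.

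## 3. Countable products

Part (a) of the next lemma is Kasaura's argument, with cuts as endpoints.

**Lemma 2.** Let a, b be cuts and I an ideal on 𝒞. Define a cut x by

> (q < x) := ∃p>q I([a,p]).

(a) We have x ∉ [a,b] ⊢ I([a,b]). For every basic B, we have x ∈ B, I(B) ⊢ ⊥.

(b) Suppose a ≤ b outright, and define x′ by (q ≤ x′) := (q ≤ x) & (q ≤ b). Then x′ ∈ [a,b] outright. For every interval B of the original basis, x′ ∈ B, I(B) ⊢ I([a,b]).

*Proof.* The formula defines a cut because ℚ is dense. Note that q < x ⊢ I([a,q]), also for q = −∞.

(a) We have p < a ⊢ [a,p] ⊆ ∅ ⊢ I([a,p]). By openness of a, it follows that a ≤ x outright. Also b < q ⊢ [a,b] ⊆ [a,q]. Hence, by (1),

> x ∉ [a,b] ⊢ ∃q (q < x ⊗ b < q) ⊢ I([a,b]).

By (2),

> (5) q < x, I((q,r)) ⊢ I([a,r)).

If r is rational, then [a,p] ⊆ [a,r) for every p < r, so

> (6) I([a,r)) ⊢ r ≤ x.

Together, (5) and (6) give the second assertion.

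(b) The inequalities a ≤ x′, x′ ≤ b and x′ ≤ x hold outright. For r rational or ∞,

> (7) I([a,r)), b < r ⊢ I([a,b]).

By (5), x′ ∈ (q,r), I((q,r)) ⊢ I([a,r)) ⊗ (x′ < r). If r = ∞, apply (7). Otherwise (x′ < r) ≡ (x < r) ⊕ (b < r). Apply (6) in the first case and (7) in the second. ∎

The next lemma adapts the closed-subset argument of [K, §4].

**Lemma 3.** If every ideal has a witness for s, and C is closed, then every ideal has a witness for s ⊗ !C.

*Proof.* Given I, put I_C(u) := I(u ⊗ !C). Since !C can be duplicated,

> (u ⅋ v) ⊗ !C ⊆ (u ⊗ !C) ⅋ (v ⊗ !C),

so I_C is an ideal. Let x be a witness for (I_C,s). Since I(u) ⊢ I_C(u), W1 holds for I.

Next, I_C(Cᶜ) holds outright. Hence so do x ∉ int Cᶜ, then x ∈ C, and then !(x ∈ C). Therefore x ∉ s ⊗ !C ⊢ x ∉ s ⊢ I(s ⊗ !C). ∎

**Proof of Theorem A(1) and A(2).** Let I be an ideal on 𝒞^Λ, and put

> I′(u) := I(K & u),  A := I(K).

By L1, I′ is an ideal. Also I(u) ⊢ I′(u), and I′(V_∅) ≡ A for the empty list. Write πₙ for the n-th projection.

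We define cuts xₙ by recursion on n. Given x₀,…,xₙ₋₁, put

> Iₙ(v) := ∃γ ( N_γ(x) ⊗ I′(V_γ & πₙ⁻¹v) ).

Here γ ranges over the possibly empty lists whose indices are all below n. We use basic intervals in part 1 and all intervals in part 2.

The predicate Iₙ is an ideal on 𝒞. The empty list gives Iₙ(∅), and monotonicity is inherited from I′. For the third axiom, concatenate the two lists γ and δ. Then N_γ(x), N_δ(x) ⊢ N_{γδ}(x), and L1 gives

> V_{γδ} & πₙ⁻¹(v ⅋ w) ⊆ (V_γ & πₙ⁻¹v) ⅋ (V_δ & πₙ⁻¹w).

Apply Lemma 2 to Iₙ and [aₙ,bₙ]. Let xₙ be the cut x of that lemma in part 1, and the cut x′ in part 2. Both are given by formulas, so no choice is involved.

Since K ⊆ πₙ⁻¹[aₙ,bₙ], we have

> (8) Iₙ([aₙ,bₙ]) ⊢ ∃γ (N_γ(x) ⊗ I′(V_γ)),

where the indices of γ are below n.

Now let β be a nonempty list with largest index n. Let γ consist of its entries with index below n. Among its entries with index n, take the largest left endpoint q and the smallest right endpoint r, and put B = (q,r). By weakening, N_β(x) ⊢ N_γ(x) ⊗ (xₙ ∈ B). Also V_γ & πₙ⁻¹B ⊆ V_β. Hence

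> (9) N_β(x), I′(V_β) ⊢ (xₙ ∈ B) ⊗ Iₙ(B).

*Part 1.* By (9) and Lemma 2(a), N_β(x), I′(V_β) ⊢ ⊥ for every nonempty β. This gives W1.

It also shows that the right side of (8) entails A: the empty list yields A, and every other list yields ⊥. So Lemma 2(a) gives xₙ ∉ [aₙ,bₙ] ⊢ A for each n. Since (x ∉ K) ≡ ∃n (xₙ ∉ [aₙ,bₙ]), W2 follows. Lemma 3 handles K ⊗ !C.

*Part 2.* By Lemma 2(b), x ∈ K outright. We claim that N_β(x), I′(V_β) ⊢ A for every β. This is clear for the empty list. For other lists it follows by induction on the largest index, using (9), Lemma 2(b) and (8), in that order. Therefore Clst(F,x)^⊥ ⊢ A, that is, Kᶜ ∉ F ⊢ Clst(F,x). ∎

## 4. Arbitrary products

**Proof of Theorem A(3).** We reason intuitionistically about the antithesis model. Keep I, I′ and A as above.

By [S, Theorem 9.6], as recalled in [K, §6], a cut x is a pair (L,U) of an open lower set and an open upper set of rationals, such that q < r whenever q ∈ L and r ∈ U. Put

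> L̄ = {r | ∀p<r, p ∈ L},  Ū = {q | ∀p>q, p ∈ U}.

Then (q < x) = (q ∈ L, q ∈ Ū) and (x < r) = (r ∈ U, r ∈ L̄).

We define each coordinate separately. Fix λ and omit it from a, b, x and π. Call a subset v of 𝒞 *null* if I′(π⁻¹v)⁺ holds. Null sets include ∅ and are closed under subsets and ⅋. Also I′(π⁻¹[a,b]) ≡ A. Put

> L := {q | [a,p] is null for some p > q},
>
> U := {r | A⁻ holds, and [p,b] is null for some p < r}.

These are an open lower set and an open upper set. Suppose q ∈ L, r ∈ U and r ≤ q. Then (q,r) ⊆ ∅, so [a,b] is null by (4). This contradicts A⁻. Hence x = (L,U) is a cut.

*Verification of W2.* By (1), it suffices to prove the following two sequents in each coordinate.

The first is q < a, x < q ⊢ ⊥.

- If (q < a)⁺ holds, then [a,q] is empty, hence null. So q ∈ L̄.
- If q ∈ U, then A⁻ holds and [q,b] is null. Since q < a ⊢ [a,b] ⊆ [q,b], we get q < a ⊢ A. Hence (q < a)⁻ holds.

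The second is q < x, b < q ⊢ A.

- If q ∈ L, then [a,q] is null, so b < q ⊢ A. This gives two of the three required implications.
- If (b < q)⁺ and A⁻ hold, then [q,b] is empty, hence null. So q ∈ Ū.

*Verification of W1.* Call a list entry (λ,B), with B = (q,r) basic, *affirmed* if (x_λ ∈ B)⁺ holds. In that case A⁻ holds, and [a,q] and [r,b] are null in coordinate λ. By (4) and L1, every subset W satisfies

> K & W ⊆ (K & π⁻¹[a,q]) ⅋ (K & W & π⁻¹B) ⅋ (K & π⁻¹[r,b]).

Hence I′(W & π⁻¹B) ⊢ I′(W). In other words, affirmed entries can be deleted from β in I′(V_β).

Let β be nonempty. We check the implications that make up N_β(x), I′(V_β) ⊢ ⊥.

If all entries are affirmed, then A⁻ holds, and deleting them gives I′(V_β) ⊢ A. Hence I′(V_β)⁻ holds.

Suppose instead that I′(V_β)⁺ holds, and that all entries other than a given one, (λ,(q,r)), are affirmed. Deleting those entries shows that (q,r) is null in coordinate λ. We must prove (q < x ⊗ x < r)⁻, which consists of two implications.

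- Suppose q ∈ L or q = −∞. Then [a,r) is null by (2), so r ∈ L̄.
- Suppose r ∈ U. For rational q, (3) shows that [p,b] is null for every p > q, so q ∈ Ū. For q = −∞, (4) makes [a,b] null, which contradicts A⁻.

Thus (x_λ)_λ is a witness for (I,K), and Lemma 3 applies as before. We never compared two indices. ∎

**Proof of Theorem A(4).** Two-valued logic over any model of ZF interprets affine logic. There the statement says that every proper filter on [0,1]^Λ has a cluster point.

Take Λ = 𝒫(ℕ) and the tail filter of the sequence eₙ = (1_S(n))_{S⊆ℕ}. A cluster point is a {0,1}-valued Boolean homomorphism that vanishes on finite sets. It is therefore a nonprincipal ultrafilter on ℕ. If ZF is consistent, it does not prove that one exists [F]. ∎

## 5. Proof of Theorem B

Over classical logic, the antithesis model has the three truth values 0, ½, 1. Its operations are

> P^⊥ = 1−P,  P ⊗ Q = max(0, P+Q−1),  P ⅋ Q = min(1, P+Q).

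Additive connectives and quantifiers are minima and maxima.

A cut is a pair x = ⟨x₁,x₂⟩ of extended reals with x₁ ≤ x₂, namely x₁ = sup L and x₂ = inf U. For an open or closed bounded rational interval B, the value of x ∈ B is

> B(x) = ½ · #{k | xₖ ∈ B}.

We use only the following property of the operator on 𝒞².

> (H) For all bounded rational open intervals B, B′ there is an open set W_{B,B′} with B ×^⊗ B′ ⊆ W_{B,B′} ⊆ B ×^& B′.

For int^⊗, take W_{B,B′} = B ×^⊗ B′. In part 2, continuity makes π₁⁻¹B and π₂⁻¹B′ open. Then W_{B,B′} = int(B ×^& B′) works, by I1, I3 and I5.

For h = 1, 2, let K_h be either product of [0,1] and [0,h].

**A family of ideals.** For w′, w″ ∈ 𝒞², put

> m(u) = ½ ⌈u(w′) + u(w″)⌉.

Then m(∅) = 0 and m(u ⅋ v) ≤ m(u) + m(v). If v ≤ u + δ pointwise, with δ ∈ {0,½,1}, then m(v) ≤ m(u) + δ. So I = 1 − m is an ideal.

If K_h is weakly compact and m(K_h) = 1, there is therefore a point w = (x,y) such that

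> (10) K_h(w) = 1, and W(w) ≤ m(W) for every open W.

All points used below have their four entries in [0,2]. Let R = (−1,3). At such points W_{B,R}(x,y) = B(x) and W_{R,B}(x,y) = B(y). Writing w′ = (x′,y′) and w″ = (x″,y″), we obtain from (10)

> (11) B(x) ≤ ½⌈B(x′)+B(x″)⌉ and B(y) ≤ ½⌈B(y′)+B(y″)⌉

for every bounded rational open interval B.

For i = 0, 1, put Bᵢ = (i−½, i+½) and Wᵢ = W_{Bᵢ,B₀}. Define the points

> p_{ij} = (⟨i,i⟩, ⟨j,j⟩),  z = (⟨0,1⟩, ⟨0,2⟩).

**Step 1: if K₂ is weakly compact, then W₀(z) = W₁(z) = 0.**

Fix i, and take w′ = p_{i2} and w″ = p_{1−i,0}. Then m(K₂) = 1, so there is a point w = (x,y) as in (10). By (11), B(x) ≤ ½·#(B ∩ {0,1}) for every B. This forces x = ⟨0,1⟩. Likewise y = ⟨0,2⟩, so w = z.

The set Wᵢ ⊆ Bᵢ ×^& B₀ vanishes at w′ and at w″. Hence Wᵢ(z) ≤ m(Wᵢ) = 0.

**Step 2: if W₀(z) = W₁(z) = 0, then K₁ is not weakly compact.**

Take w′ = z and w″ = p₁₀. Since K₁(z) = ½ and K₁(p₁₀) = 1, we have m(K₁) = 1. Also m(W₀) = 0 and m(W₁) = ½.

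Suppose w = (x,y) satisfies (10) with h = 1. By (11), the entries of x lie in {0,1} and those of y lie in {0,2}. Since K₁(w) = 1, we get y = ⟨0,0⟩. Therefore

> W₀(w) + W₁(w) ≥ B₀(x) + B₁(x) = 1 > m(W₀) + m(W₁),

which contradicts (10).

The two steps prove part 2. For int^⊗ we have Wᵢ(z) = ½ ⊗ ½ = 0, so Step 2 alone proves part 1. ∎

By Theorem A, the interval [0,1] is compact for int and weakly compact for int₀. So the product theorem for int^⊗ fails under either correction.

## 6. Compact locales and closed bounded sets in ℝⁿ

### 6.1 Definitions

A *presentation* is a distributive lattice D with least element 0, together with a collection of covering axioms u ◁ (uᵢ)ᵢ. A top element is not required. We assume that the order is affirmative: (u ≤ v) ≡ !(u ≤ v). This holds for decidable orders, and for any intuitionistic order placed in the antithesis model as (u ≤ v, ¬(u ≤ v)). We call D *countable* if it has an enumeration d₀, d₁, …, with repetitions allowed.

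A *multiplicative point* is a predicate x on D satisfying outright:

> (P1) x(u) ⊢ x(v) for u ≤ v, and x(u), x(v) ⊢ x(u∧v);
>
> (P2) x(0) ⊢ ⊥, and x(u∨v) ⊢ x(u) ⅋ x(v);
>
> (P3) x(u) ⊢ ∃i x(uᵢ) for every covering axiom.

Classically these are the usual points, together with the empty predicate.

Put û = {x | x(u)} and

> int s = {x | ∃u (x(u) ⊗ û ⊆ s)}.

Axioms I1 and I2 are immediate. I3 follows from û ⊆ s ⊢ û ⊆ int s, and I5 follows from P1.

A *Scott-open filter* is a predicate G on D satisfying P1 and

> (S) G(t∨u) ⊢ ∃i G(t∨uᵢ) for every t and every covering axiom.

Following the classical correspondence of Hofmann and Mislove [HM], put

> K_G := {x | ∀u (G(u) ⊸ x(u))}.

A *lattice ideal* is a predicate J on D such that ⊢ J(0), J(v) ⊢ J(u) for u ≤ v, and J(u), J(v) ⊢ J(u∨v).

### 6.2 A prime ideal theorem

**Lemma 4.** Suppose that D is countable, or work in the antithesis model. Let G be a Scott-open filter, J a lattice ideal, and A a proposition such that

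> (12) G(w), J(w) ⊢ A for all w.

Then there is a point x such that, for all u,

> (13) x(u), J(u) ⊢ ⊥  and  A^⊥, G(u) ⊢ x(u).

The point axioms must hold without spending the hypothesis A^⊥. In the countable case we use a form of Lindenbaum's construction. Its intuitionistic version, with negation taken relative to a fixed proposition, appears in [Kr, BV, BS].

*Proof for countable D.* Put J₀ = J and

> cₙ := (∃t (Jₙ(t) ⊗ G(t∨dₙ))) ⊸ A,
>
> Jₙ₊₁(w) := Jₙ(w) ⊕ (cₙ ⊗ ∃t (Jₙ(t) ⊗ w ≤ t∨dₙ)).

We show by induction that each Jₙ is a lattice ideal satisfying (12). The axiom for 0 and downward closure are clear. For joins, distribute Jₙ₊₁(w) ⊗ Jₙ₊₁(w′) over ⊕.

- If both factors are first summands, use the join axiom of Jₙ.
- If one is Jₙ(w) and the other is a second summand with witness t′, use the witness w∨t′.
- If both are second summands, with witnesses t and t′, use t∨t′ and discard one copy of cₙ.

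For (12), the first summand is covered by the induction hypothesis. In the second, G(w) and w ≤ t∨dₙ give G(t∨dₙ), and then Jₙ(t) and cₙ give A.

The sequence is increasing, so M(w) := ∃n Jₙ(w) is a lattice ideal satisfying (12). Define

> x(u) := A^⊥ ⊗ ∃t (M(t) ⊗ G(t∨u)).

We claim that x(u) ≡ M(u)^⊥. In one direction,

> x(u), M(u) ⊢ A^⊥ ⊗ ∃t (M(t∨u) ⊗ G(t∨u)) ⊢ A^⊥ ⊗ A ⊢ ⊥.

For the other, let u = dₙ. Taking t = 0 shows cₙ ⊢ M(u). Hence

> M(u)^⊥ ⊢ cₙ^⊥ ≡ A^⊥ ⊗ ∃t (Jₙ(t) ⊗ G(t∨u)) ⊢ x(u).

The claim gives P2, monotonicity, and the first half of (13). Axiom P3 follows from (S) and the definition of x. The second half of (13) follows by taking t = 0.

Finally, (t∨u)∧(t′∨v) ≤ t∨t′∨(u∧v). Discarding one copy of A^⊥, we get

> x(u), x(v) ⊢ A^⊥ ⊗ ∃t,t′ (M(t∨t′) ⊗ G(t∨t′∨(u∧v))) ⊢ x(u∧v). ∎

*Proof in the antithesis model.* Put

> H(w) := ∃j (!J(j) ⊗ G(w∨j)).

This is a Scott-open filter. Monotonicity and (S) are inherited from G, and closure under meets follows from the lattice inequality just used. Moreover, G(w) ⊢ H(w), and H(w), J(w) ⊢ A. In particular H(0) ⊢ A.

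Define intuitionistic predicates

> x⁺(u) := A⁻ and H(u)⁺,
>
> x⁻(u) := for every t, the sequent H(t∨u) ⊢ H(t) holds.

The second is modelled on the Jacobson radical of a lattice. The two are incompatible, since together they give A⁻ and H(0)⁺. We verify the required sequents for x = (x⁺,x⁻), omitting symmetric cases.

*P1.* The predicate x⁺ is upward closed and closed under meets, and x⁻ is downward closed. Suppose x⁺(u) and x⁻(u∧v). Then H(u) holds outright, so

> H(t∨v) ⊢ H(u∧(t∨v)) ⊢ H(t∨(u∧v)) ⊢ H(t).

This is x⁻(v).

*P2.* Clearly x⁻(0) holds, and x⁻ is closed under joins by composing sequents. If x⁺(u∨v) and x⁻(u) hold, then taking t = v gives x⁺(v).

*P3.* By (S), x⁺(u) implies x⁺(uᵢ) for some i. If x⁻(uᵢ) holds for every i, then H(t∨u) ⊢ ∃i H(t∨uᵢ) ⊢ H(t). So x⁻(u) holds.

*First half of (13).* If J(u)⁺ holds, then replacing the witness j by j∨u shows x⁻(u). If x⁺(u) holds, then the sequent H(u), J(u) ⊢ A gives J(u)⁻.

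*Second half of (13).* Together, A⁻ and G(u)⁺ imply x⁺(u). If x⁻(u) holds, then G(u) ⊢ H(u) ⊢ H(0) ⊢ A. This supplies the two remaining implications. ∎

### 6.3 Proof of Theorem C

The second half of (13) says that A^⊥ ⊢ x ∈ K_G.

(1) Let I be an ideal on the type of points. Put J(u) := I(û) and A := I(K_G). By P1 and P2, J is a lattice ideal. Since G(w) ⊢ K_G ⊆ ŵ, condition (12) holds. The point given by Lemma 4 is a witness for (I,K_G).

(2) By definition, G(u) ⊢ K_G ⊆ û. For the converse, apply Lemma 4 with J(w) := (w ≤ u) and A := G(u). The resulting point satisfies x(u) ⊢ ⊥ and G(u)^⊥ ⊢ x ∈ K_G. Hence K_G ⊆ û ⊢ G(u).

(3) Let A be the finite covering statement, and put

> J(w) := ∃m ∃α₁,…,αₘ (w ≤ u_{α₁}∨…∨u_{αₘ}).

This is a lattice ideal satisfying (12). For the point of Lemma 4, ∀α x(u_α)^⊥ holds outright. So ?∃α x(u_α) ⊢ ⊥, and therefore

> K_G ⊆ ?⋃_α û_α ⊢ x ∉ K_G ⊢ A.

Conversely, for any point y, P2 gives

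> G(u_{α₁}∨…∨u_{αₘ}), y ∈ K_G ⊢ y(u_{α₁}) ⅋ … ⅋ y(u_{αₘ}) ⊢ ?∃α y(u_α).

The last step uses contraction for ?. ∎

### 6.4 Applications

**Compact locales.** Let D be a base of a compact locale, closed under finite joins and finite meets. Take the directed joins as covering axioms. By compactness, G(u) := (1 ≤ u) satisfies (S), and K_G = {x | x(1)}.

Hence this set is compact in affine logic whenever D is countable. In the antithesis model it is compact for every compact locale. By the localic Tychonoff theorem [V], this includes arbitrary products of compact locales.

**Closed bounded sets in ℝⁿ.** Let D be the lattice of finite unions of bounded rational open boxes, ordered by inclusion. Write v ⋐ u if the closure of v is contained in u. Both relations are decidable, by inspecting the finite grid of endpoints. The covering axioms are u ◁ (v)_{v⋐u}.

We need one elementary fact:

> (14) If w ⋐ t∨u, then w ≤ t∨v for some v ⋐ u.

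Indeed, the closure of w with t removed is a finite union of closed rational boxes, possibly degenerate, contained in u. Enlarging them slightly gives v.

Let aⱼ, bⱼ be arbitrary cuts. Let O be any lattice ideal, representing the open set to be removed. Define

> G(u) := ∃q,r ∈ ℚⁿ ∃o ∈ D [ ⊗ⱼ(qⱼ < aⱼ ⊗ bⱼ < rⱼ) ⊗ O(o) ⊗ (∏ⱼ(qⱼ,rⱼ) ≤ o∨u) ].

Classically, for real endpoints, K_G is ∏ⱼ[aⱼ,bⱼ] ∖ ⋃O. Every closed bounded set has this form.

**Corollary 5.** In affine logic, all three conclusions of Theorem C hold for this K_G. No decidability assumption on the endpoints or on O is needed.

*Proof.* The lattice D is countable, and G is monotone.

For closure under meets, take witnesses (q,r,o) for G(u) and (q′,r′,o′) for G(u′). Use max(q,q′), min(r,r′) and o∨o′, discarding the unused endpoint inequalities. The new box lies below (o∨u)∧(o′∨u′), hence below o∨o′∨(u∧u′).

For (S), take witnesses (q,r,o) for G(t∨u). By openness of cuts, we may replace each qⱼ by a larger rational and each rⱼ by a smaller one. The new box w satisfies w ⋐ o∨t∨u. By (14), w ≤ o∨t∨v for some v ⋐ u. This gives G(t∨v). ∎

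## 7. Explicit finite subcovers

Fix a family of rational intervals (q_α,r_α). A *chain* consists of rationals p₀,…,pₘ and indices α₁,…,αₘ, with m ≥ 0, such that

> q_{αᵢ} < pᵢ₋₁ and pᵢ < r_{αᵢ} for 1 ≤ i ≤ m.

Chains of overlapping intervals are familiar from the formal reals [CN]. The lowercut used in [K, §6] is defined through inclusions that quantify over all cuts. Replacing those inclusions by chains removes the impredicativity.

**Theorem D.**

1. In affine logic, for arbitrary cuts a and b,

   > ([a,b] ⊆ ?⋃_α(q_α,r_α)) ≡ ∃ chain (p₀ < a ⊗ b < pₘ).

   For every chain, p₀ < a, b < pₘ ⊢ [a,b] ⊆ ⅋ᵢ(q_{αᵢ},r_{αᵢ}).

2. Intuitionistically, let a be a lowercut and b an uppercut, that is, an open lower set and an open upper set of rationals. The following are equivalent:
   - (i) every lowercut L ⊇ a satisfying ∀α (q_α ∈ L → r_α ∈ L̄) meets b;
   - (ii) there is a chain with p₀ ∈ a and pₘ ∈ b.

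For rational endpoints, (i) is Kasaura's condition CovL. His conclusion follows from (ii) by translating the last inclusion of part 1.

*Proof.* (1) Repeated use of L2 gives

> p₀ < y, y ≤ pₘ ⊢ ⅋ᵢ(pᵢ₋₁ < y ⊗ y ≤ pᵢ) ⊢ ⅋ᵢ(y ∈ (q_{αᵢ},r_{αᵢ})).

This proves the last assertion. By contraction for ?, it also proves the implication from right to left.

For the other implication, define a cut by

> (q < x) := ∃ chain (p₀ < a ⊗ q < pₘ).

Chains of length 0 show that a ≤ x outright. If p < r_α, then appending the index α and the rational (p+r_α)/2 to a chain shows q_α < x ⊢ p < x. Hence x ∉ (q_α,r_α) outright, for every α. The covering hypothesis therefore entails x ∉ [a,b]. By (1), this entails ∃q (q < x ⊗ b < q), and so it entails the right side.

(2) Assume (i). Let L be the set of q for which some chain has p₀ ∈ a and q < pₘ. As in part 1, L is a lowercut that contains a and satisfies the closure condition. So L contains some q ∈ b, and the corresponding chain has pₘ ∈ b.

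Conversely, take a chain as in (ii) and a lowercut L as in (i). Then p₀ ∈ L. If pᵢ₋₁ ∈ L, then q_{αᵢ} ∈ L, so r_{αᵢ} ∈ L̄, so pᵢ ∈ L. Hence pₘ lies in both L and b. ∎

Part 2 can be read in Martin-Löf type theory with one universe, with subsets valued in that universe and ∃ read as Σ. The proof then returns the chain, and hence the subcover.

It can also be read with truncated existentials. If the endpoints are rational and the family is indexed by ℕ, then (ii) is a decidable condition on an enumerable set of finite lists, so a terminating search finds the subcover. Neither reading needs impredicativity.
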